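# Open/Closed String Duality for General Minimal Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact FZZT correlators of the $(p,1)$ minimal string are known to be generalized Kontsevich integrals. We show that the same integrals determine the $(p,q)$ models. For every $p$ and every solution of the $(p,q)$ string equation, whatever its Stokes data, the partition function and all multi-brane correlators are limits of Kontsevich integrals in which a growing set of branes recedes to infinity. Only the original convergent contour is needed. We also find all the backgrounds that can be reached in this way: they are the Lax operators with trivial monodromy. The main step is to trade a brane with one contour for a condensate of branes with another.

## 1. Introduction

Open/closed string duality asserts that the effect of a collection of D-branes can be reproduced by a change of the closed-string background. Minimal string theory is one of the few settings where both sides can be defined beyond perturbation theory. There the assertion becomes a question about convergent integrals and their limits.

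For the topological models the open-string side is known exactly. In the $(2,1)$ model, FZZT branes are described by the Kontsevich integral [1–3]. Hashimoto, Huang, Klemm and Shih [4] extended this to $(p,1)$. They found that the correlator of $m$ branes, placed at the eigenvalues $y_i$ of a matrix $Y$, is

$$
Ai_V(Y)=\frac1{\Delta(y)}\int_{\mathcal C^m}\Delta(z)\prod_{i=1}^m e^{V(z_i)-y_iz_i}\frac{dz_i}{2\pi i},\qquad V(z)=\frac{z^{p+1}}{p+1}+\sum_{k=0}^{p-2}s_k\frac{z^{k+1}}{k+1}.\tag{1.1}
$$

Here $\Delta(y)=\prod_{i<j}(y_j-y_i)$, the $s_k$ are the primary couplings, and $\mathcal C$ runs from $\infty e^{-i\pi/(p+1)}$ to $\infty e^{i\pi/(p+1)}$. They left open whether the duality could be made concrete for general $(p,q)$.

The large-$Y$ expansion of (1.1) is now known to generate the $p$-spin intersection numbers [5], and transforms of Kontsevich type relate the $(p,q)$ and $(q,p)$ models [6]. These results concern formal series, which do not distinguish solutions of the string equation with different Stokes data. The closest analytic result is due to Bertola and Cafasso [7]. For $p=2$ they constructed matrices of growing size for which a Kontsevich determinant, involving three different contours, converges to special tronquée solutions of the first Painlevé hierarchy. We know of no published result of this kind for $p>2$.

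In this article we treat every $p\ge2$ and every solution, using only the contour $\mathcal C$. A closed-string background is specified by a Lax operator and its tau function,

$$
Q=\partial^p+u_2(t)\partial^{p-2}+\dots+u_p(t),\qquad u_2=p\,\partial^2\log\tau,\qquad \partial=\partial_t .\tag{1.2}
$$

The $(p,1)$ background is $Q_V=V'(\partial)+t$, and its tau function $\tau_V$ is the exponential of a polynomial. Adding branes at $Y$ gives an operator $Q_{V,Y}$ with tau function $\tau_V(t)Ai_V(Y-t)$, as we recall in section 2.1.

Suppose the coefficients of $Q$ are holomorphic outside a discrete set, which we may assume does not contain $t=0$. Call $Q$ *monodromy-free* if all solutions of $Q\psi=y\psi$ are single-valued in $t$, for every $y$. By the Cauchy data of $\psi$ we mean the column $(\psi,\partial\psi,\dots,\partial^{p-1}\psi)^T$. We will prove the following.

**(I)** $Q$ is a limit of operators $Q_{V_n,Y_n}$, locally uniformly outside a discrete set, if and only if it is monodromy-free.

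**(II)** In that case $\tau$ is entire. Let $\psi(y,t)$ be any eigenfunction whose Cauchy data at $t=0$ are entire in $y$ and have no common zero. One can choose $V_n$ and $Y_n$, with all eigenvalues of $Y_n$ tending to infinity, together with constants $c_n,c_n'$ and polynomials $U_n$, so that for every $m\ge0$

$$
\lim_{n\to\infty}e^{c_n+c_n't+\operatorname{Tr}U_n(Y)}\,\tau_{V_n}(t)\,Ai_{V_n}\big((Y_n\oplus Y)-t\big)=\tau(t)\,\frac{\det_{ij}\partial^{j-1}\psi(y_i,t)}{\Delta(y)} .\tag{1.3}
$$

The convergence is locally uniform in $(t,y_1,\dots,y_m)\in\mathbb C^{m+1}$.

**(III)** These statements apply to every local holomorphic solution of the string equation $[P,Q]=1$ in which the order $q$ of $P$ is coprime to $p$. One may take for $\psi$ any nonzero solution of $Q\psi=y\psi$, $P\psi=-\partial_y\psi$.

In case (III), the right side of (1.3) is the exact $(p,q)$ partition function times the exact $m$-brane correlator of [3]. The factor $e^{\operatorname{Tr}U_n}$ plays the role of the non-universal normalization of the determinant operator in [4].

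The plan is as follows. Section 2 introduces branes with arbitrary contours and shows that they are limits of branes with contour $\mathcal C$. Section 3 shows that branes with arbitrary contours can build any monodromy-free background, and deduces (I)–(III). Section 4 lists what remains open. Two appendices supply estimates on the formal wave function and the tau function.

## 2. Condensing branes in the $(p,1)$ models

### 2.1. FZZT branes and Darboux transformations

The rotated contours $\gamma_j=e^{2\pi ij/(p+1)}\mathcal C$, with $j\in\mathbb Z_{p+1}$, satisfy $\sum_j\gamma_j=0$. They span a $p$-dimensional space $S$, and any $p$ of them form a basis. The integral

$$
f_\gamma(y,t)=\int_\gamma\frac{dz}{2\pi i}\,e^{V(z)-(y-t)z}
$$

identifies $S$ with the space of solutions of $Q_Vf=yf$.

A *stack* is a point $y_a$ together with a nonzero subspace $S_a\subset S$. A *configuration* is a potential $V$ and finitely many stacks at distinct points. We call it *physical* if every $S_a$ equals $\mathbb C\gamma_0$.

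Put $b=\sum_a\dim S_a$. Let $f_1,\dots,f_b$ be the functions $f_\gamma(y_a,t)$, with $\gamma$ running over bases of the $S_a$. The Darboux–Crum transformation [8] is

$$
Af=\frac{\operatorname{Wr}(f_1,\dots,f_b,f)}{\operatorname{Wr}(f_1,\dots,f_b)},\qquad Q=AQ_VA^{-1},\qquad \tau=\tau_V\operatorname{Wr}(f_1,\dots,f_b),\qquad \psi_\gamma=Af_\gamma .\tag{2.1}
$$

Since $Q_V$ preserves $\ker A$, the operator $Q$ is again of the form (1.2), and $Q\psi_\gamma=y\psi_\gamma$. We call $t$ *regular* if $\tau(t)\ne0$, or equivalently if the coefficients of $Q$ are holomorphic there.

For a physical configuration at the eigenvalues $y_a$ of $Y'$, this defines $Q_{V,Y'}$. The integral (1.1) is a Wronskian divided by $\Delta$, so Crum's identity gives

$$
Ai_V\big((Y'\oplus Y)-t\big)=Ai_V(Y'-t)\,\frac{\det_{ij}\partial^{j-1}\psi_{\gamma_0}(y_i,t)}{\Delta(y)\prod_{i,a}(y_i-y_a)} .\tag{2.2}
$$

Write $y=x^p$, $\omega=e^{2\pi i/p}$ and $v(x)=(1,x,\dots,x^{p-1})^T$. Let $\Lambda(y)$ be the companion matrix, so that $\Lambda v(x)=xv(x)$ for each root $x$. Throughout, "unipotent" means lower triangular with unit diagonal. Let $\Psi(y,t):S\to\mathbb C^p$ send $\gamma$ to the Cauchy data of $\psi_\gamma$, and let $\Psi_V$ be the same map without branes. We need two properties at regular $t$.

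1. Reducing the operators $\partial^iA$ modulo $Q_V-y$ gives $\Psi=R\Psi_V$. Here $R$ is polynomial in $y$, and $R\Lambda^{-b}$ has a unipotent limit as $y\to\infty$. Since $\Psi(y_a)$ kills $S_a$, a degree count gives $\det R=\pm\prod_a(y-y_a)^{\dim S_a}$. Hence, if $E_a$ is any projector onto $S_a$,
$$
\Psi\cdot\Big(1-E_a+\frac{E_a}{y-y_a}\Big)\ \text{ is holomorphic and invertible at }y_a .\tag{2.3}
$$

2. A stack with $S_a=S$ multiplies $A$ on the right by $Q_V-y_a$. It leaves $Q$ unchanged and multiplies every $\psi_\gamma$ by $y-y_a$.

Now fix a closed disc $K$ in the $y$-plane, and consider only configurations with all stacks outside $K$. We say that $\Psi$ can be *approximated* by a class of configurations if the following holds. Given a compact set $T$ of regular values of $t$ and $\varepsilon>0$, there is a configuration in the class, regular on $T$, with

$$
|N(y)\tilde\psi_\gamma(y,t)-\psi_\gamma(y,t)|<\varepsilon\quad\text{on }K\times T\tag{2.4}
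$$

for $\gamma$ in a fixed basis of $S$. The function $N$ must be holomorphic and zero-free near $K$. Approximations can be composed.

It suffices to prove (2.4) at those points of a slightly larger $T$ where the new configuration is regular. The $\tilde\psi_\gamma$ are meromorphic in $t$, so the bound excludes poles. Cauchy's estimates then control their derivatives and their Wronskian. Thus $\tilde Q$ is regular on $T$ and close to $Q$.

### 2.2. Asymptotic expansion and Stokes sectors

Let $z(x)=x+O(1/x)$ solve $V'(z)=x^p$, and let $\theta_V(x)$ be the polynomial part of $V(z(x))-x^pz(x)$. Its leading term is $-px^{p+1}/(p+1)$, and it has no $x^p$ term. The coefficient of $x^{k+1}$ is $s_k/(k+1)$ plus a polynomial in $s_{k+1},\dots,s_{p-2}$. So the coefficients of $x,\dots,x^{p-1}$ can be given any values by a choice of $V$.

In closed subsectors of $\Sigma_j=\{|\arg x-2\pi j/(p+1)|<\pi/p\}$ there is a full saddle point expansion

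$$
f_{\gamma_j}(x^p,t)\sim\kappa_j\,x^{(1-p)/2}e^{\theta_V(x)+tx}\big(1+O(1/x)\big).\tag{2.5}
$$

It is locally uniform in $t$. The constant $\kappa_j\neq0$ does not depend on $V$, and the series does not depend on $j$.

For $s_k=0$, the function $f_{\gamma_0}$ is a multiple of $\sum_k(-w)^k/\big(k!\,\Gamma(1-\alpha-\alpha k)\big)$, where $\alpha=1/(p+1)$ and $w=(p+1)^\alpha(y-t)$. Wright [9] proved that this function has a single-exponential expansion for $|\arg w|<\min\{\pi,\frac32\pi(1-\alpha)\}$, which here is $|\arg w|<\pi$. This is the range found in [4].

For general $V$, work in a narrow sector and write $\mathcal C$ as an integer combination of descent paths through the saddles. At a Stokes direction, use the paths of a nearby direction. Wright's theorem says that the principal saddle occurs once and that every other saddle which occurs is exponentially smaller. After $z$ is rescaled by $|x|$, the lower terms of $V$ are a perturbation of relative size $O(x^{-2})$, which changes neither fact. Rotation gives the other values of $j$.

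The $\Sigma_j$ cover all directions. On a narrow sector $\sigma$ of the $y$-plane we can therefore attach to each root $x$ a contour $\gamma$ for which (2.5) holds. These $p$ contours form a basis of $S$. Define $\Phi_\sigma(y,t)$ by the $p$ equations

$$
\Psi\gamma=\kappa\,x^{b+(1-p)/2}e^{\theta_V(x)+tx}\,\Phi_\sigma\,v(x).\tag{2.6}
$$

All the $\Phi_\sigma$ have the same asymptotic series in $1/y$, and its constant term is unipotent. Two such bases differ, after normalization, only by subdominant solutions. So on closed subsectors of an overlap,

$$
\Phi_\sigma^{-1}\Phi_{\sigma'}=1+O\big(e^{-c|y|^{1+1/p}}\big).\tag{2.7}
$$

The bases do not depend on the configuration. For two configurations we therefore have

$$
\tilde\Psi\Psi^{-1}=\tilde\Phi_\sigma\,\Lambda^{\tilde b-b}\,e^{\theta_{\tilde V}(\Lambda)-\theta_V(\Lambda)}\,\Phi_\sigma^{-1}.\tag{2.8}
$$

The key fact about the Stokes data concerns the hyperplanes $H_j=\operatorname{span}\{\gamma_l:l\ne j,j+1\}$. By property 2, a stack $H_j$ can be thought of as an anti-brane. Consider the decompositions

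$$
S=\mathbb C\gamma_j\oplus H_j,\qquad S=\mathbb C\gamma_j\oplus H_{j-1}.\tag{2.9}
$$

*For each of them there is a sector $\mathcal W$ of the $y$-plane, of opening greater than $\pi$, in which the bases can be chosen adapted.* This means that $\gamma_j$ is attached to one fixed branch of $x$, and the other $p-1$ contours lie in the hyperplane.

By rotation and reflection it is enough to treat $\mathbb C\gamma_0\oplus H_0$. Take $\mathcal W=\{-\pi/(p+1)<\arg y<\pi\}$, and attach $\gamma_0$ to the principal root $x$. Every other root lies in some $\Sigma_j$ with $j\ne0$, and $\gamma_j\in H_0$ unless $j=1$. The only root that can lie in $\Sigma_1$ is $\omega x$, and it does so only if $\arg y<\pi(p-1)/(p+1)$. In that range

$$
\operatorname{Re}\big(x^{p+1}-(\omega x)^{p+1}\big)=2|x|^{p+1}\sin\frac\pi p\,\sin\frac{(p+1)\arg y+\pi}{p}>0 .
$$

So $f_{\gamma_0}$ is exponentially smaller than $f_{\gamma_1}$, and we may replace $\gamma_1$ by $\gamma_0+\gamma_1\in H_0$. This proves the claim.

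### 2.3. Trading a stack for a condensate

Let $S=S'\oplus S''$ be one of the decompositions (2.9), in either order. Suppose a configuration contains the stack $(y_0,S'')$. We show that *it can be approximated by replacing this stack with finitely many stacks of type $S'$ and adjusting $V$.* The other stacks are left unchanged.

The idea is to put a stack $S'$ at each zero of $1-g$, where $g(y_0)=1$ and $g$ is small away from $\mathcal W$ and a compact set. The new stack at $y_0$ completes $S''$ to $S$, which is invisible. The new stacks taken together will have a negligible effect. As in [7], we compare the two linear systems directly. The matrix $1-g\Pi$ below has the form familiar from integrable kernels [10], and we use smooth cutoffs in the manner of [11].

**Positions.** Let $K'$ be the union of $K$ and the positions of the other stacks. Choose $\eta$ so that all directions of the half-plane $\operatorname{Re}\eta y\ge0$ lie in $\mathcal W$. By Runge's theorem there is a function $h$, equal to $e^{\eta y}$ times a polynomial, with

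$$
h(y_0)=1,\qquad |h|<\tfrac14\ \text{ on }K' .
$$

It has finitely many critical values. Replacing it by $h(y+\epsilon)/h(y_0+\epsilon)$ for a generic small $\epsilon$, we may assume that none has modulus one.

Put $g=h^\ell$. The zeros of $1-g$ are simple, lie outside $K'$, and include $y_0$. There are $O(r)$ of them in $|y|\le r$. Their directions accumulate only on the two rays $\operatorname{Re}\eta y=0$.

Choose a smooth function $0\le\varphi\le1$ that vanishes near $K'$ and equals $1$ where $|h|\ge\frac12$. For large $|y|$ let it depend only on $\arg y$, equal $1$ on a sector slightly wider than the half-plane, and vanish outside a closed subsector of $\mathcal W$. Then $1-\varphi g$ and $1-g$ have the same zeros. On the support of $\bar\partial\varphi$, where $\bar\partial=\partial/\partial\bar y$, we have $|g|\le C2^{-\ell}e^{-c|y|}$.

Let $E$ be the projector onto $S'$ along $S''$, and set

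$$
\Pi=\Psi E\Psi^{-1},\qquad M_1=1-\varphi g\,\Pi .
$$

By (2.3), $\Pi$ is holomorphic at $y_0$, and hence on the support of $\varphi$. In an adapted basis $\Pi=\Phi_\sigma\Pi_0\Phi_\sigma^{-1}$, where $\Pi_0$ is the spectral projector of $\Lambda$ for the roots attached to $S'$. So $\Pi$ grows only polynomially on this support, uniformly for $t\in T$. It follows that

$$
W_1=\bar\partial M_1\,M_1^{-1}=-\frac{g\,\bar\partial\varphi}{1-\varphi g}\,\Pi\ \longrightarrow\ 0\quad\text{in }L^1\cap L^\infty\quad\text{as }\ell\to\infty .\tag{2.10}
$$

Fix a large $\ell$.

**Counterterms.** We will keep only the zeros with $|y|\le\rho$, and compensate for the others by changing $V$. Let $d=\dim S'$, and let $n(\rho)$ be the number of zeros kept.

For large $|x|$, define $\mu(x)=1-\varphi(x^p)g(x^p)$ if $x^p\in\mathcal W$ and $x$ is a root attached to $S'$. Otherwise put $\mu(x)=1$. This function is smooth. On a large circle $|x|^p=r_0$ free of zeros, its winding number is $d\,n(r_0)$. Hence $x^{-d\,n(r_0)}\mu$ extends to a smooth function $\mu_1$ on the plane with no zeros inside that circle.

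The function $\partial_{\bar x}\mu_1/\mu_1$ is smooth and decays rapidly. Its Cauchy transform $\nu$ therefore has an asymptotic series in $1/x$ without constant term. The product $\mu_1e^{-\nu}$ is entire of order at most $p$. By Hadamard's theorem it is the exponential of a polynomial of degree at most $p$, times $\prod_\alpha\mathcal E_p(x/x_\alpha)$. Here the $x_\alpha$ are its zeros and $\mathcal E_p(w)=(1-w)\exp\sum_{k=1}^pw^k/k$.

For $\rho>r_0$ let

$$
\chi_\rho(x)=\prod_{|x_\alpha|^p>\rho}\mathcal E_p(x/x_\alpha).
$$

Then for large $|x|$

$$
\frac{\mu(x)}{\chi_\rho(x)}=C_\rho\,e^{\beta x^p}\,x^{d\,n(\rho)}\,e^{\delta\theta(x)}\,k(x),\tag{2.11}
$$

where $\delta\theta$ is a polynomial of degree at most $p-1$, and $k$ has an asymptotic series $1+O(1/x)$.

Define a new configuration by adding $S'$ at every zero of $1-g$ in $|y|\le\rho$. In particular the stack at $y_0$ becomes $S$. Choose its potential so that $\theta_{\tilde V}-\theta_V=\delta\theta$, absorbing a constant into $C_\rho$. We have $\tilde b-b=d\,n(\rho)$.

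**Parametrix.** Patch the $\Phi_\sigma$ of the old configuration with an angular partition of unity. Use adapted bases on the support of $\varphi$, and a single $\sigma$ near each of the two rays $\operatorname{Re}\eta y=0$. In a large disc, interpolate to the constant limiting value. We may take $r_0$ beyond this disc.

The result is a smooth invertible matrix $\Phi$ on the whole plane. By (2.7),

$$
\Omega=\bar\partial\Phi\,\Phi^{-1}=O\big(e^{-c|y|^{1+1/p}}\big),
$$

and for $|y|\ge r_0$ the matrix $\Omega$ vanishes near the two rays. The relation $\Pi\Phi_\sigma=\Phi_\sigma\Pi_0$ is linear, so it survives the patching. Thus $M_1=\Phi\,\mu(\Lambda)\Phi^{-1}$ for $|y|\ge r_0$. Now set

$$
D=\Phi\,\chi_\rho(\Lambda)^{-1}\Phi^{-1},\qquad M=DM_1,\qquad Z=C_\rho e^{\beta y}\,\tilde\Psi\Psi^{-1}M^{-1},\tag{2.12}
$$

for $t\in T$ regular for the new configuration.

The matrix $Z$ is smooth on the whole $y$-plane. Indeed, $\tilde\Psi\Psi^{-1}$ is entire by (2.3). At a zero that we kept,

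$$
\tilde\Psi\Psi^{-1}M_1^{-1}=\tilde\Psi\Big(1-E+\frac E{1-g}\Big)\Psi^{-1}
$$

is holomorphic, because $\tilde\Psi$ kills $S'$ there. At $y_0$ the pole of $\Psi^{-1}$ along $S''$ is cancelled as well, since $\tilde\Psi$ kills all of $S$. For $|y|>\rho$ we have $M=\Phi\,(\mu/\chi_\rho)(\Lambda)\,\Phi^{-1}$, which is smooth and invertible.

Next compare (2.8) with (2.11). The powers of $\Lambda$ and the exponentials cancel, up to a conjugation of $\Phi_\sigma^{-1}\Phi$. By (2.7) this conjugate still tends to $1$, since $\deg\delta\theta<p+1$. Also $k(\Lambda)$ has a unipotent limit, because $\Lambda^{-1}$ tends to a strictly lower triangular matrix. Therefore $Z$ tends to a unipotent matrix $L(t)$ as $y\to\infty$.

**Estimate.** Differentiating (2.12) gives

$$
\bar\partial Z=-ZW,\qquad W=\big(\Omega-D\Omega D^{-1}\big)+DW_1D^{-1}.\tag{2.13}
$$

Let $\rho\to\infty$. Then $D\to1$ locally uniformly. On the support of $\Omega$, every root $x$ has $|1-x/x_\alpha|$ bounded below for all $x_\alpha$ occurring in $\chi_\rho$. Hence

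$$
\big|\log|\chi_\rho(x)|\big|\le C|x|^{p+1/2}\sum_{|x_\alpha|^p>\rho}|x_\alpha|^{-p-1/2},
$$

and the sum tends to zero. This growth is beaten by the decay $e^{-c|x|^{p+1}}$ of $\Omega$. So the bracket in (2.13) tends to zero in $L^1\cap L^\infty$.

The last term of (2.13) equals $W_1$ for $|y|\ge r_0$, where $D$ commutes with $\Pi$. It tends to $W_1$ uniformly in the remaining disc. By (2.10), the quantity

$$
\delta=\sup_{y\in\mathbb C,\ t\in T}\ \frac1\pi\int\frac{\|W(y')\|}{|y-y'|}\,d^2y'
$$

is therefore as small as we like if we take first $\ell$ and then $\rho$ large. The Cauchy–Pompeiu formula gives

$$
L^{-1}Z(y)=1-\frac1\pi\int\frac{L^{-1}Z(y')\,W(y')}{y-y'}\,d^2y' .
$$

Since $Z$ is bounded, it follows that $\|L^{-1}Z-1\|\le\delta/(1-\delta)$ everywhere.

We need no bound on $L$, because the first row of $L^{-1}$ is $(1,0,\dots,0)$. On $K$ we have $M=D\to1$. So the first row of $C_\rho e^{\beta y}\tilde\Psi=ZM\Psi$ is uniformly close to the first row of $\Psi$, which is (2.4). Finally we delete the stack $(y_0,S)$, at the cost of a factor $y-y_0$ in $N$. This completes the proof.

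### 2.4. Arbitrary contours

Applying section 2.3 to one stack at a time, we can move along the chain

$$
\mathbb C\gamma_p\to H_{p-1}\to\mathbb C\gamma_{p-1}\to\dots\to\mathbb C\gamma_1\to H_0\to\mathbb C\gamma_0 .\tag{2.14}
$$

Each step replaces one stack by finitely many of the next type, so the process terminates. Thus every configuration built from the contours $\gamma_j$ can be approximated by physical ones.

A brane at $y_0$ with a general contour $\gamma=\sum_{j=0}^pa_j\gamma_j$ arises from a collision. Replace it by $p+1$ branes with contours $\gamma_j$ at the distinct points $y^{(j)}=y_0+\epsilon a_j+\epsilon^2j$. Since $\sum_j\gamma_j=0$,

$$
\frac1\epsilon\sum_{j=0}^pf_{\gamma_j}(y^{(j)},t)\ \longrightarrow\ \partial_yf_\gamma(y_0,t)\qquad(\epsilon\to0).
$$

The remaining $p$ functions tend to a basis of $\ker(Q_V-y_0)$. Now $(Q_V-y_0)\partial_yf_\gamma(y_0)=f_\gamma(y_0)$. By Crum's identity, the Wronskian of all the limiting functions is then a nonzero constant times the original Wronskian. So the new Darboux operator tends to $A(Q_V-y_0)$, and (2.4) holds with $N=(y-y_0)^{-1}$.

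We conclude that *every configuration of single branes, with arbitrary contours, can be approximated by physical configurations.*

## 3. Open/closed string correspondence

### 3.1. Closed-string backgrounds

An operator (1.2) that is holomorphic near $t=0$ has a formal eigenfunction

$$
\hat\psi(x,t)=e^{tx}\Big(1+\sum_{j\ge1}w_j(t)x^{-j}\Big),
$$

unique up to a factor independent of $t$. Write its Cauchy data at $t=0$ as $\hat\Phi(y)v(x)$. Then $\hat\Phi$ is a series in $1/y$ with unipotent constant term. For a scalar or matrix series $a=\sum_{j\ge0}a_jx^{-j}$, put

$$
\|a\|_r=\sum_j\|a_j\|\frac{r^j}{j!}.
$$

These norms are submultiplicative. If $a_0=0$, then $\|a^k\|_r\le\|a\|_r^k/k!$, and so $\|(1+a)^{-1}\|_r\le e^{\|a\|_r}$.

Call $Q$ *admissible* if $\hat\psi$ can be normalized so that $\|\hat\Phi\|_r<\infty$ for all $r$. Growth conditions of this kind, and their relation to entire tau functions, were developed by Domrin [12]. The appendices establish the two facts that we need.

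1. Monodromy-free operators and solutions of the $(p,q)$ string equation are admissible (appendix A). In particular $Q_V$ is admissible.

2. For admissible $Q$, the functions $\tau$ and $\tau w_j$ are entire, and $\tau(0)=1$. They depend continuously on $\hat\Phi$ in the norms $\|\cdot\|_r$, and are unchanged if $\hat\Phi$ is multiplied on the left by a constant unipotent matrix (appendix B).

The $u_j$ are differential polynomials in the $w_j$. So an admissible $Q$ extends meromorphically, with poles only at the zeros of $\tau$.

### 3.2. Reaching a given background

Let $Q$ be admissible and let $\psi$ be as in (II). An entire vector without zeros can be completed to an entire invertible matrix. So we can choose an entire invertible $\Psi(y,0):S\to\mathbb C^p$ that sends $\gamma_0$ to the Cauchy data of $\psi$. Extend it in $t$ by solving $Q\psi_\gamma=y\psi_\gamma$. We will approximate $\Psi$ by single branes with arbitrary contours, in the background $s_k=0$. A subscript $0$ refers to that background.

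The construction rests on a version of Runge's theorem. Fix $y_*\notin K$, and consider rational functions that vanish at infinity and have no pole except $y_*$. *They can approximate a given holomorphic function uniformly on $K$ and, at the same time, a given series $\sum_{j\ge1}a_jy^{-j}$ with finite norms in every $\|\cdot\|_r$.*

To see this, take a continuous linear functional on such pairs that kills all these rational functions. It is given by a measure $\varpi$ on $K$ and numbers $\beta_j$ with $|\beta_j|\le Cr^{pj}/(pj)!$ for some $r$. Its value on $1/(y-y')$ is

$$
\int_K\frac{d\varpi(y)}{y-y'}+\sum_{j\ge1}\beta_j\,y'^{\,j-1}.
$$

This is holomorphic outside $K$ and vanishes to all orders at $y_*$, so it vanishes identically. The integral tends to zero at infinity and the sum is entire, so each is zero separately. Thus all the $\beta_j$ and all the moments of $\varpi$ vanish. The Hahn–Banach theorem gives the claim.

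Let $L$ be the unipotent constant term of $\hat\Phi\hat\Phi_0^{-1}$. We obtain polynomial matrices $B_n=Ly^{d_n}+\dots$ such that $R_n=(y-y_*)^{-d_n}B_n$ satisfies

$$
R_n\to\Psi(y,0)\Psi_0(y,0)^{-1}\ \text{ on }K,\qquad \|R_n\hat\Phi_0-\hat\Phi\|_r\to0\ \text{ for all }r.\tag{3.1}
$$

After a small perturbation of the lower coefficients, $\det B_n$ has $pd_n$ simple zeros $y_a$. For large $n$ they lie outside $K$. Put a brane at each $y_a$, with a contour $\gamma^{(a)}$ spanning the kernel of $B_n(y_a)\Psi_0(y_a,0)$.

We must identify the Darboux matrix of this configuration. The zeros are simple, so a polynomial row $\xi(y)$ satisfies

$$
\xi(y_a)\Psi_0(y_a,0)\gamma^{(a)}=0\quad\text{for all }a
$$

exactly when $\xi B_n^{-1}$ is polynomial. No nonzero row of degree less than $d_n$ has this property, since then $\xi B_n^{-1}\to0$ at infinity. Modulo $Q_0-y$, such rows represent the differential operators of order less than $pd_n$, evaluated at $t=0$. Hence the Wronskian in (2.1) is nonzero at $t=0$.

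The rows of the matrix $R(y,0)$ of section 2.1 do have this property. So $R(y,0)B_n^{-1}$ is a polynomial with a unipotent limit at infinity. It is therefore a constant unipotent matrix $L_n$.

The Lax operator $Q_n$ of the configuration has the formal eigenfunction $(y-y_*)^{-d_n}A\hat\psi_0$, with Cauchy data $L_nR_n\hat\Phi_0v$. By (3.1) and fact 2, its coefficients $w_j$ converge to those of $Q$, locally uniformly away from the zeros of $\tau$. This has two consequences. First, $Q_n\to Q$ on that set. Second, the formal Cauchy data converge term by term, which forces $L_n\to1$.

The actual Cauchy data then converge too:

$$
(y-y_*)^{-d_n}\Psi_n(y,0)=L_nR_n\Psi_0(y,0)\ \longrightarrow\ \Psi(y,0)\quad\text{on }K .
$$

Solutions of a linear differential equation depend continuously on its coefficients and initial data, along any path that avoids the zeros of $\tau$. The approximating solutions are single-valued, so $Q$ is monodromy-free. We also obtain (2.4) on every compact set $T$ where $\tau\neq0$.

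### 3.3. The duality

We now combine sections 3.2 and 2.4. Take $K=\{|y|\le n\}$ and $\varepsilon=1/n$, and let $T$ exhaust the set $\tau\ne0$. This produces physical configurations $(V_n,Y_n)$, with all eigenvalues $y_a$ outside $K$, such that

$$
N_n(y)\,\psi_{n,\gamma}(y,t)\to\psi_\gamma(y,t),\qquad Q_{V_n,Y_n}\to Q,\tag{3.2}
$$

locally uniformly for $y\in\mathbb C$ and $\tau(t)\ne0$.

Choose $c_n,c_n'$ so that $e^{c_n+c_n't}\tau_{V_n}(t)Ai_{V_n}(Y_n-t)$ agrees with $\tau$ to first order at $t=0$. By (3.2) the second logarithmic derivatives converge. Integrating along paths, we find that the functions converge wherever $\tau\neq0$.

The function $N_n(y)\prod_a(y-y_a)$ has no zeros near $K$. Let $U_n$ be a polynomial within $1/n$ of its logarithm on $K$. Substituting in (2.2) gives (1.3) for distinct $y_i$ and $\tau(t)\ne0$. The left side of (1.3) is entire. Cauchy's formula, on circles that avoid the exceptional points, therefore extends the convergence to all of $\mathbb C^{m+1}$.

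By fact 1, this proves (II) and the "if" part of (I).

For the converse, note that the eigenfunctions (2.1) of $Q_{V,Y}$ are meromorphic and span the solution space for $y\ne y_a$. The monodromy along any loop is entire in $y$, so it is trivial for all $y$. This property passes to locally uniform limits, which completes (I). It is the familiar invariance of trivial monodromy under Darboux transformations [13].

Finally, a solution of the string equation is admissible by fact 1, and hence monodromy-free by section 3.2. The Cauchy data of its Baker–Akhiezer function obey a linear system in $y$ with polynomial coefficients. They are therefore entire and have no common zero. This proves (III).

We add two comments.

1. Connected closed-string correlators with two or more insertions are universal differential polynomials in the $u_j$. By (3.2), all of them converge to their $(p,q)$ values away from the zeros of $\tau$.

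2. Any $Q$ with entire coefficients is monodromy-free. Taking $m=0$ in (1.3), we see that every zero-free entire function of $t$ is a limit of normalized Kontsevich integrals.

## 4. Discussion

We have shown that a condensate of ordinary FZZT branes in the $(p,1)$ model reproduces any $(p,q)$ closed-string background, as seen by the partition function, by closed-string insertions and by any number of probe branes. Every nonperturbative completion occurs. The existence of a Kontsevich representation therefore places no restriction on the Stokes data, and a preferred completion must be selected by other conditions, such as reality or the absence of poles.

The result has limits. The matrices $Y_n$ are complex and are found by approximation arguments. Unlike [7], we obtain neither a closed formula for them nor a rate of convergence. We also identify the background through its exact correlators, and make no claim that the traces $\operatorname{Tr}Y_n^{-k/p}$ converge to the closed-string couplings. It would be interesting to find the backgrounds that can be reached when $Y_n$ is Hermitian and positive.

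The primary couplings in $V_n$ serve as counterterms in (2.11). For $p=2$ the only one is $s_0$, which is a shift of the brane positions. We do not know whether the others can be dispensed with for $p>2$.

## Appendix A. Growth of the formal wave function

We use the Ramis–Sibuya estimate [14]. Suppose bounded holomorphic functions, defined on sectors covering a neighbourhood of $x=\infty$, differ by $O(e^{-a|x|^k})$ on the overlaps. Then the $j$-th coefficient of their common asymptotic series is $O\big(\Gamma(1+j/k)\,a^{-j/k}\big)$. It is enough to show that the series $x^{-i}\partial^i\hat\psi(x,0)$, for $0\le i<p$, have finite norms.

**The string equation.** From $[P,Q]=1$ we get $(Q-y)(P+\partial_y)\hat\psi=0$. Hence $(P+\partial_y)\hat\psi=c(x)\hat\psi$, where $c$ is a Laurent series in $1/x$ of degree $q$. Multiplying $\hat\psi$ by a suitable series $1+O(1/x)$ removes all terms of $c$ below $x^{-p}$. The vector $\mathbf w=(x^{-i}\partial^i\hat\psi(x,0))_i$ is then a formal power series solution of a rational system

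$$
\frac{d\mathbf w}{dx}=x^{p+q-1}\big(A_0+O(1/x)\big)\mathbf w .
$$

The eigenvalues of $A_0$ are proportional to $1-\omega^{jq}$. They are distinct because $p$ and $q$ are coprime.

For such a system, a formal power series solution is the expansion of sectorial solutions that differ by $O(e^{-a|x|^{p+q}})$ [14,15]. Its coefficients are thus bounded by $C^j(j!)^{1/(p+q)}$, and all the norms are finite.

**Monodromy-free operators.** Normalize $\hat\psi(x,0)=1$. Choose $\alpha_0$ and $c>0$ so that the numbers $\operatorname{Re}(\omega^je^{i\alpha_0})$ differ pairwise by at least $3c$. Let $|t|=R$ be any circle free of singularities.

Cover the $x$-directions by narrow sectors, labelled by $l$. For each sector choose a diameter $I_l=[-R,R]e^{i\alpha_l}$ free of singularities, with $|\alpha_l+\arg x-\alpha_0|<\delta$ throughout the sector. Here $\delta$ is small and depends only on $p$ and $c$.

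The numbers $\operatorname{Re}(\omega^jxe^{i\alpha_l})$ stay distinct in the sector. Birkhoff's theorem [15] then gives solutions $\psi^l_j$, for $0\le j<p$, that are holomorphic for large $x$. Together with their $t$-derivatives, they are asymptotic to $\hat\psi(\omega^jx,t)$ uniformly on $I_l$. Normalize them by $\psi_j^l(x,0)=1$.

On an overlap write $\psi^l_0=\sum_jC_j(x)\psi_j^{l+1}$. We compute $C_j$ from the Cauchy data at an endpoint $t_*$ of $I_{l+1}$. *Because the monodromy is trivial*, we may continue $\psi_0^l$ to $t_*$ along $I_l$ and then along an arc of length at most $2\delta R$. Gronwall's inequality on the arc gives

$$
|C_j(x)|\le C\exp\big(\operatorname{Re}[(1-\omega^j)xt_*]+4\delta R|x|\big).
$$

For $j\ne0$, one of the two endpoints makes this $O(e^{-cR|x|})$. Since $\sum_jC_j=1$, the same bound holds for $C_0-1$.

The bounded functions $x^{-i}\partial^i\psi_0^l(x,0)$ therefore differ by $O(e^{-cR|x|})$ on the overlaps. Their $j$-th coefficients are $O\big(j!\,(cR)^{-j}\big)$. As $R$ is arbitrarily large, $Q$ is admissible.

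## Appendix B. Continuity of the tau function

The $\mathbb C[y]$-span of the entries of $\hat\Phi v$ is a point of the big cell of Sato's Grassmannian. It is unchanged by left multiplication of $\hat\Phi$ by a constant unipotent matrix. It contains all $t$-derivatives of $\hat\psi$ at $t=0$, so $\hat\psi$ is its wave function. It has a basis $x^a+\sum_{b\ge0}A_{ab}x^{-b-1}$, with $a\ge0$.

Sato's formula [16], restricted to the first time, gives identities of formal series in $t$:

$$
\tau=\sum_\lambda\pi_\lambda f^\lambda\frac{t^{|\lambda|}}{|\lambda|!},\qquad \tau w_j=(-1)^j\sum_\lambda\pi_\lambda f^{\lambda/(1^j)}\frac{t^{|\lambda|-j}}{(|\lambda|-j)!}.\tag{B.1}
$$

Here $\lambda$ is a partition with Frobenius coordinates $(a_1,\dots,a_k|b_1,\dots,b_k)$, and $\pi_\lambda=\pm\det(A_{a_ib_j})$. The symbol $f$ counts standard tableaux. The choice of transposition convention does not affect the estimates below.

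As in [17], the basis consists of the entries of

$$
(y^i\hat\Phi^{-1})_+\hat\Phi\,v=\big(y^i-(y^i\hat\Phi^{-1})_-\hat\Phi\big)v ,
$$

where $\pm$ denote the polynomial part and the rest. In the bracket on the right, the coefficient of $y^{-j-1}$ is

$$
-\sum_{l=0}^j(\hat\Phi^{-1})_{i+1+l}\,\hat\Phi_{j-l}.
$$

Its norm is at most $\|\hat\Phi^{-1}\|_r\|\hat\Phi\|_r\,s!\,r^{-s}$, where $s=p(i+j+1)$. The corresponding scalar indices satisfy $|s-a-b|\le p$, and $(a+b+p)!\le3^{a+b+p}a!\,b!\,p!$. So for every $\epsilon>0$,

$$
|A_{ab}|\le C_\epsilon\,\epsilon^{a+b}\,a!\,b!\,.\tag{B.2}
$$

The constant is uniform over any family of $\hat\Phi$ that is bounded in each norm.

The Frobenius formula for $f^\lambda$ reads

$$
\frac{f^\lambda}{|\lambda|!}=\frac{1}{\prod_ia_i!\,b_i!}\,\det\frac1{a_i+b_j+1},
$$

and Cauchy's product formula shows that the determinant lies between $0$ and $1$. Expand $\pi_\lambda$ into its $k!$ terms and use (B.2). The $a_i$ are strictly decreasing, as are the $b_i$, so for $\epsilon R<1$

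$$
\sum_\lambda|\pi_\lambda|f^\lambda\frac{R^{|\lambda|}}{|\lambda|!}\le\sum_{k\ge0}k!\,(C_\epsilon R)^k\left(\frac{(1-\epsilon R)^{-k}}{k!}\right)^2=\exp\frac{C_\epsilon R}{(1-\epsilon R)^2}.
$$

Thus $\tau$ is entire. Since $f^{\lambda/(1^j)}\le f^\lambda$, the series for $\tau w_j$ is dominated by the $j$-th derivative of the same majorant, and it is entire too.

Each Taylor coefficient in (B.1) is a polynomial in finitely many $A_{ab}$. If $\hat\Phi_n\to\hat\Phi$ in every norm, these coefficients converge while the functions stay locally bounded. The functions therefore converge locally uniformly. This proves fact 2 of section 3.1.
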